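\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stardot}{\mathop{*\cdot}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Growth of non-decaying 2D Euler flows]
{The optimal growth exponent for forced non-decaying 2D Euler flows with nonnegative vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

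\begin{abstract}
We prove that the speed of a 2D Euler flow with bounded initial velocity and bounded nonnegative vorticity grows at most like $t^{1/2}$, also under a force whose Serfati norm is integrable in time. We then construct smooth solutions showing that, with such forces, the exponent $1/2$ is optimal. For velocities of size $|x|^\alpha$ at infinity, $\alpha<1/2$, the optimal exponent is $(1+\alpha)/(2-2\alpha)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

\noindent
In \cite{Se}, Serfati showed that the Euler equations in the plane are globally well-posed for data with bounded velocity and bounded vorticity (see \cite{AKLN} for a detailed proof). Such a flow can have infinite energy, and one would like to know how much of it can be brought to one place in a given time. The best general bound comes from the work of Zelik \cite{Z} (see also \cite{G,CZ}):
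\begin{align}\label{e:Zelik}
\norm{u(t)}_{L^\infty}\le C\norm{u^0}_{L^\infty}\bigl(1+t\norm{\omega^0}_{L^\infty}\bigr).
\end{align}
Gallay \cite{G}, writing about the viscous case, remarks that no solution is known whose speed grows without bound, and that new ideas seem to be needed to improve \eqref{e:Zelik}.

Cozzi and Kelliher \cite{CK} extended Serfati's theory to velocities growing more slowly than $|x|^{1/2}$, and asked whether their estimates on the growth in time could be improved as \eqref{e:Zelik} improves Serfati's. Cobb and Koch \cite{CoK} obtained global solutions in this range, with polynomial bounds in Morrey norms. They list the optimality of \eqref{e:Zelik} as open. We know of no published lower bound.

In this paper we find the optimal exponent for flows with nonnegative vorticity driven by a force that is integrable in time. We start with the setting, which is that of \cite{CK} with a force added.

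Let $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\omega=\curl u=\nabla^\perp\cdot u$, and $K(x)=x^\perp/(2\pi|x|^2)$. Fix a smooth, radial, radially nonincreasing function $a$ that equals $1$ on $B_{1/2}(0)$ and vanishes outside $B_1(0)$, and set $a_\ell(x)=a(x/\ell)$. For matrix fields, $A\stardot B=\sum_{i,j}A^{ij}*B^{ij}$.

\begin{definition}\label{D:Sh}
Throughout, $0\le\alpha<1/2$ and $h(r)=(1+r)^\alpha$. We write $h(x)$ for $h(|x|)$. The space $S_h$ consists of the divergence-free vector fields with
\[
\norm{u}_{S_h}:=\norm{u/h}_{L^\infty}+\norm{\curl u}_{L^\infty}<\infty .
\]
When $\alpha=0$ this is Serfati's space, denoted $S_1$.
\end{definition}

\begin{definition}\label{D:Sol}
Let $f\in L^1_{loc}([0,\infty);S_h)$ and $\bar f(t)=\int_0^tf$. A \emph{solution in $S_h$ with force $f$} is a continuous field $u(t,x)$, with $\norm{u(t)}_{S_h}$ locally bounded, such that $\partial_t\omega+u\cdot\nabla\omega=\curl f$ in distributions and the Serfati identity
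\begin{align}\label{e:Serfati}
\begin{split}
u(t)-u^0-\bar f(t)&=(a_\ell K)*\bigl(\omega(t)-\omega^0-\curl\bar f(t)\bigr)\\
&\qquad-\int_0^t\nabla\nabla^\perp[(1-a_\ell)K]\stardot(u\otimes u)\,dt'
\end{split}
\end{align}
holds, component by component, for all $\ell>0$. Here $u^0=u(0)$ and $\omega^0=\curl u^0$.
\end{definition}

We prove an upper bound and a matching example.

\begin{theorem}\label{T:Upper}
Let $u$ be a solution in $S_h$ with force $f$, and assume that $\omega\ge0$ on $[0,T]\times\R^2$. Let $A=\norm{u^0/h}_{L^\infty}+\int_0^T\norm{f(t)/h}_{L^\infty}dt$. Then for all $x$,
\[
|u(T,x)|\le C_\alpha A\Bigl(1+\sqrt{T\norm{\omega(T)}_{L^\infty}}\Bigr)\Bigl(1+|x|+(AT)^{\frac1{1-\alpha}}\Bigr)^\alpha .
\]
\end{theorem}

When $f=0$ the vorticity is transported, so it suffices to assume $\omega^0\ge0$. If $f\in L^1(0,\infty;S_h)$, the theorem bounds the speed in the ball $|x|\le t^{1/(1-\alpha)}$ by $Ct^{p_\alpha}$ for $t\ge1$, where
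\[
p_\alpha:=\frac{1+\alpha}{2(1-\alpha)} .
\]

\begin{theorem}\label{T:Lower}
For every $p<p_\alpha$ there are $c,C>0$ and a smooth solution $u$ in $S_h$ on $[0,\infty)$, with a smooth force $f$, such that
\begin{enumerate}
\item $0\le\omega\le C$, $u^0$ is a stationary circular flow, and $u(t)-u^0$ has compact support for each $t$;
\item $\norm{f(t)}_{S_h}\le C(1+t)^{-1-c}$ for all $t\ge0$;
\item $\sup\{|u(t,x)|:|x|\le t^{1/(1-\alpha)}\}\ge t^p$ for all large $t$.
\end{enumerate}
\end{theorem}

For $\alpha=0$ the two theorems give the following.

\begin{cor}\label{C:Main}
Every solution in $S_1$ with nonnegative vorticity and force in $L^1(0,\infty;S_1)$ satisfies $\norm{u(t)}_{L^\infty}=O(t^{1/2})$. For each $p<1/2$, some such solution satisfies $\norm{u(t)}_{L^\infty}\ge t^p$ for all large $t$.
\end{cor}

The exponent has a simple meaning. With one sign of vorticity, circulation travels at bounded speed on large scales. By time $t$, therefore, a circulation of at most order $t$ can be collected. Packed at unit vorticity, it makes a vortex of radius and speed $t^{1/2}$.

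Theorem \ref{T:Lower} says that the fluid can nearly achieve this. The force cannot supply the speed directly, since $\int_0^\infty\norm{f}_{L^\infty}dt$ is finite when $\alpha=0$. It is used essentially only to insert and remove tightly wound spirals of vorticity, which have very small velocity. The differential rotation unwinds each spiral and then winds it up again. If the spiral has a \emph{skewed} profile, it carries energy across the streamlines while it is open, and it leaves the circular flow permanently changed. We show that such changes can produce any small displacement allowed by conservation of energy and angular momentum, and we compose polynomially many of them.

These results do not settle the optimality of \eqref{e:Zelik}. We prove no lower bound for $f=0$, and no upper bound for vorticity of both signs. Theorem \ref{T:Lower} does show that an estimate better than $t^{1/2}$, and in particular a uniform bound, cannot follow from any argument that tolerates forces in $L^1(0,\infty;S_1)$.

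The closest earlier work to Theorem \ref{T:Lower} is that of Shnirelman \cite{Sh}. He showed that parallel flows with equal energy and momentum can be joined by a force that is arbitrarily small in $L^1_tL^2_x$, given enough time. Proposition \ref{P:Steer} is a quantitative result of that kind for circular flows, with pointwise control of the force and its curl, and with the vorticity kept bounded and nonnegative.

We borrow several other ideas. The transient growth of sheared waves is the Orr mechanism \cite{O}. Following the evolving mean flow with the phase, and the cancellation this reveals in the nonlinear term, are familiar from inviscid damping \cite{BM}. Correcting errors with waves of increasing frequency is the pattern of convex integration \cite{DS}, where Isett \cite{I} used cubic interactions to prescribe an energy flux. Theorem \ref{T:Upper} combines \eqref{e:Serfati} with the symmetrization of Delort and Schochet \cite{D,Sc}, which also underlies confinement results for nonnegative vorticity \cite{M,ISG}.

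Section \ref{S:Prelim} collects three facts about \eqref{e:Serfati} and the Biot--Savart law, and Section \ref{S:Upper} proves Theorem \ref{T:Upper}. In Section \ref{S:Wave} we compute the effect of one wave, and in Section \ref{S:Steer} we use several waves to reach a prescribed circular flow. Theorem \ref{T:Lower} is proved in Section \ref{S:Lower}, using a family of circular flows built in Appendix \ref{S:Family}.

\section{The Serfati identity and the Biot--Savart law}\label{S:Prelim}

\noindent
Let $\varphi_\ell(x)=-\partial_ra_\ell(x)/(2\pi|x|)$. This function is smooth, nonnegative, supported in $\overline{B_\ell(0)}$, and has integral $1$. The next identity is from \cite{K}; see also \cite{CK}.

\begin{lemma}\label{L:Mollify}
For $v\in S_h$ we have $v=\varphi_\ell*v+(a_\ell K)*\curl v$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the compactly supported radial function with $\nabla^\perp\Phi=a_\ell K$. Then $\Delta\Phi=\delta_0-\varphi_\ell$. Since $\nabla^\perp\curl v=\Delta v$, we get $(a_\ell K)*\curl v=\Phi*\Delta v=v-\varphi_\ell*v$.
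\end{proof}

Thus \eqref{e:Serfati} is equivalent to
\begin{align}\label{e:Low}
\varphi_\ell*u(t)=\varphi_\ell*\bigl(u^0+\bar f(t)\bigr)-\int_0^t\nabla\nabla^\perp[(1-a_\ell)K]\stardot(u\otimes u)\,dt' .
\end{align}
We decompose the kernel as
\begin{align}\label{e:Dyadic}
(1-a_\ell)K=\sum_{j\ge1}K_j,\qquad K_j=(a_{2^j\ell}-a_{2^{j-1}\ell})K .
\end{align}
Each $K_j$ is smooth and supported in $\overline{B_{2^j\ell}(0)}$, and $|\nabla^2K_j|\le C(2^j\ell)^{-3}$. Since $\alpha<1/2$, the series $\sum_j\nabla\nabla^\perp K_j\stardot(u\otimes u)$ converges absolutely for $u\in S_h$. Also, for $u\in S_h$ and $\rho\in C_c^\infty(\R^2)$,
\begin{align}\label{e:Parts}
\int\nabla\nabla^\perp\rho:u\otimes u=-\int\omega\,u\cdot\nabla\rho,
\end{align}
because $u\in W^{1,2}_{loc}$ and $\curl\dv(u\otimes u)=\dv(u\omega)$.

\begin{lemma}\label{L:IsSolution}
Let $u(t,x)$ be smooth and divergence-free, and let $u^0\in S_h$ be a circular flow. Assume that $u-u^0$ has compact support in $x$, locally uniformly in $t$. Then $u$ is a solution in $S_h$ with force $f=K*(\partial_t\omega+u\cdot\nabla\omega)$.
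\end{lemma}

\begin{proof}
Both $\partial_t\omega$ and $u\cdot\nabla\omega$ have compact support, and $u-u^0=K*(\omega-\omega^0)$. Hence
\[
u-u^0-\bar f=K*(\omega-\omega^0-\curl\bar f),\qquad \omega-\omega^0-\curl\bar f=-\int_0^tu\cdot\nabla\omega .
\]
Split $K$ into $a_\ell K$ and $(1-a_\ell)K$, and apply \eqref{e:Dyadic} and \eqref{e:Parts} to the second part. This gives \eqref{e:Serfati}.
\end{proof}

The last fact is an observation of Elgindi and Jeong \cite{EJ}.

\begin{lemma}\label{L:Symmetric}
If $g$ is bounded, supported in $B_R(0)$, and invariant under rotation by $2\pi/m$ for some integer $m\ge3$, then $|K*g(x)|\le C\min\{|x|,R\}\norm{g}_{L^\infty}$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
The bound by $CR$ is immediate, and the region $|y|\le2|x|$ contributes at most $C|x|\norm g_{L^\infty}$. For $|y|>2|x|$, expand $K(x-y)$ to first order in $x$. The two terms have angular frequencies $\pm1$ and $\pm2$ in $y$, so they integrate to zero against $g$. The remainder is $O(|x|^2|y|^{-3})$, whose integral is $O(|x|)$.
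\end{proof}

\section{The upper bound}\label{S:Upper}

\noindent
Let $u$ be as in Theorem \ref{T:Upper}. We may assume $T>0$ and, by increasing $A$ slightly, $A>0$. For a number $\Lambda>0$ to be chosen, call $(x,\ell)$ \emph{admissible} if $\ell\ge\Lambda H$, where
\[
H=H(x,\ell):=h(|x|+\ell).
\]
If $(x,\ell)$ is admissible, so is $(x,\ell')$ for $\ell'\ge\ell$. So is $(z,4\ell)$ for $|z-x|\le12\ell$, because
\begin{align}\label{e:Shift}
H(z,4\ell)\le h(|x|+16\ell)\le4H(x,\ell).
\end{align}
We will estimate
\[
U(t):=\sup_{(x,\ell)\text{ admissible}}\frac{|\varphi_\ell*u(t,x)|}{H(x,\ell)} .
\]
This function is lower semicontinuous and is bounded by $\norm{u(t)/h}_{L^\infty}$.

\begin{lemma}\label{L:Local}
Fix $t\le T$ and an admissible $(x,\ell)$. Then
\begin{align}
|u(t,x)|&\le CUH+C\bigl(\ell\,UH\norm{\omega(t)}_{L^\infty}\bigr)^{1/2},\label{e:Point}\\
\Bigl|\int\nabla\nabla^\perp\rho:u\otimes u\Bigr|&\le C\norm{\nabla^2\rho}_{L^\infty}(\ell\,UH)^2\quad\text{for all }\rho\in C_c^\infty(B_{\ell/2}(x)).\label{e:Quad}
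\end{align}
\end{lemma}

\begin{proof}
Let $\chi\ge0$ equal $1$ on $B_{9\ell}(x)$ and vanish outside $B_{12\ell}(x)$, with $|\nabla\chi|\le C/\ell$. Since $\omega\ge0$, \eqref{e:Shift} gives
\[
m:=\int_{B_{5\ell}(x)}\omega\le\int\chi\;\varphi_{4\ell}*\omega=-\int\nabla^\perp\chi\cdot(\varphi_{4\ell}*u)\le C\ell\,UH .
\]
Let $\omega_B$ be the restriction of $\omega$ to $B_\ell(x)$. By Lemma \ref{L:Mollify}, on $B_{\ell/2}(x)$,
\[
u=K*\omega_B+v,\qquad v=\varphi_{4\ell}*u+(a_{4\ell}K)*(\omega-\omega_B),
\]
and there $|v|\le4UH+Cm/\ell\le CUH$. The standard bound $|K*\omega_B|\le C(m\norm{\omega}_{L^\infty})^{1/2}$ now gives \eqref{e:Point}.

For \eqref{e:Quad}, we use \eqref{e:Parts} and the oddness of $K$:
\[
\int\omega\,u\cdot\nabla\rho=\frac12\iint K(z-y)\cdot\bigl(\nabla\rho(z)-\nabla\rho(y)\bigr)\omega_B(z)\omega_B(y)\,dz\,dy+\int\omega\,v\cdot\nabla\rho .
\]
The right side is at most $C\norm{\nabla^2\rho}_{L^\infty}(m^2+m\ell\,UH)$ in absolute value.
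\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Upper}}]
Let $(x,\ell)$ be admissible. Apply \eqref{e:Quad} to each component of $K_j(x-\cdot)$, with the admissible pair $(x,2^{j+2}\ell)$. Since $H(x,2^{j+2}\ell)\le2^{(j+2)\alpha}H$,
\[
\bigl|\nabla\nabla^\perp[(1-a_\ell)K]\stardot(u\otimes u)(x)\bigr|\le C\,\frac{U^2H^2}{\ell}\sum_{j\ge1}2^{(2\alpha-1)j}\le C_1\frac{U^2H}{\Lambda},
\]
where $C_1$ depends only on $\alpha$ and $a$. The first term on the right of \eqref{e:Low} is at most $AH$. Therefore
\[
U(t)\le A+\frac{C_1}{\Lambda}\int_0^tU^2\qquad(0\le t\le T).
\]
Choose $\Lambda=4C_1AT$. Comparison with $y'=C_1y^2/\Lambda$, $y(0)=A$, gives $U\le2A$ on $[0,T]$.

Given $x$, take $\ell$ with $\ell=\Lambda H(x,\ell)$. Then \eqref{e:Point} becomes
\[
|u(T,x)|\le CAH\bigl(1+\sqrt{T\norm{\omega(T)}_{L^\infty}}\bigr).
\]
Finally, either $\ell\le1+|x|$, or else $\ell\le\Lambda(2\ell)^\alpha$ and so $2\ell\le(2\Lambda)^{1/(1-\alpha)}$. This gives the stated bound on $H$.
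\end{proof}

\begin{remark}
For $\alpha=0$ the same proof applies to bounded mild solutions of the Navier--Stokes equations, uniformly in the viscosity. The only change in \eqref{e:Low} is that the heat semigroup acts on the terms on the right, and it does not increase their supremum norms.
\end{remark}

\section{Sheared waves on a circular flow}\label{S:Wave}

\noindent
We use $s=|x|^2/2$ and the polar angle $\theta$ as coordinates, and subscripts $t,s,\theta,\xi$ for derivatives. If $u=\nabla^\perp\psi$, then
\[
u\cdot\nabla G=\psi_sG_\theta-\psi_\theta G_s,\qquad
\Delta=\partial_s(2s\,\partial_s)+\frac{\partial_\theta^2}{2s},\qquad
|u|^2=2s\psi_s^2+\frac{\psi_\theta^2}{2s}.
\]
The circular flow $\Om(s)x^\perp$ is stationary, with vorticity $\zeta=(2s\Om)_s$. For two circular flows that agree at large $s$, we set
\[
\mathcal M(\Om,\tilde\Om)=\int_0^\infty s(\tilde\Om-\Om)\,ds,\qquad
\mathcal E(\Om,\tilde\Om)=\int_0^\infty s(\tilde\Om^2-\Om^2)\,ds .
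\]
Up to constant factors, these are the differences of their angular momenta and energies.

\medskip
\noindent\textbf{Conventions.}
Fix $\eta\in(0,1/4)$. All objects in this section and the next depend on an index $k$, which we suppress. These include a scale $S=S_k\to\infty$ and a time $\tau=\tau_k\in[1,S]$. Constants do not depend on $k$, and assertions are made for all large $k$. For a function $G(s)$ and a positive weight $m(s)$, we write $G\prec m$ if
\[
|\partial_s^jG|\le C_js^{-j}m\quad\text{for all }j\ge0\text{ and }s\ge e .
\]

\begin{definition}\label{D:Profile}
A \emph{profile} is a smooth function $\Om>0$ on $[0,\infty)$ with $0\le\zeta\le2$ on $[0,e]$, $\Om(e)=e^{-\eta}$, $\Om\prec\Om$, and
\[
\eta/2\le-s\Om_s/\Om\le1-\eta/2\quad\text{for }s\ge e .
\]
It is \emph{strict} if the last inequalities hold with $\eta$ in place of $\eta/2$.
\end{definition}

On $[e,\infty)$ a profile is decreasing, $s^{1-\eta/2}\Om$ is nondecreasing, $\eta\Om\le\zeta\le2\Om$, and $1/\Om_s\prec s/\Om$.

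\begin{definition}\label{D:Transition}
A \emph{transition} from $\Om$ to $\tilde\Om$, supported in an interval $I\subset[e,CS]$, is a smooth divergence-free field $u$ on a compact time interval with the following properties. It equals $\Om x^\perp$ near the initial time and wherever $s\notin I$, it equals $\tilde\Om x^\perp$ near the final time, and $0\le\omega\le C$. The transition is \emph{slow} if its force $f=K*(\partial_t\omega+u\cdot\nabla\omega)$ satisfies
\begin{align}\label{e:Slow}
|f|\le C\tau^{-2}\min\{|x|,S^{1/2}\},\qquad|\curl f|\le C\tau^{-2}+C\tau^{-1}\Om(\min I).
\end{align}
\end{definition}

This section proves the following.

\begin{prop}\label{P:Wave}
Fix $c_0,M>0$. Let $\Om_0$ be a profile, let $J=[s_-,s_+]$, and assume $I:=[s_-/2,2s_+]\subset[e,CS]$. Let $\la\le S^{-c_0}$ be the reciprocal of a positive integer. Let $F$ be supported in $J$, with $F\prec\epsilon s^2\Om_0^2$ for some $\epsilon=\epsilon_k\to0$.

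Then there is a slow transition of duration $4\tau$, supported in $I$, from $\Om_0$ to a function $\Om_+$ with
\begin{gather}
2s(\Om_+-\Om_0)-\la^3\partial_s\Bigl(\frac{F_s}{\Om_0'}\Bigr)\prec\la^4s\Om_0,\label{e:Net}\\
\mathcal M(\Om_0,\Om_+)=0,\qquad|\mathcal E(\Om_0,\Om_+)|\le CS^{-M}.\label{e:Conserve}
\end{gather}
\end{prop}

\subsection*{The ansatz}
We look for a velocity of the form
\begin{align}\label{e:Ansatz}
u^w=\Om(t,s)x^\perp+\nabla^\perp\bigl[\la^2\Psi(t,s,\xi)\bigr],\qquad
\xi=\frac{\theta-\Theta(t,s)}{\la},\qquad\Theta=\int_0^t\Om\,dt' .
\end{align}
Here $\Psi$ is $2\pi$-periodic in $\xi$ with mean zero. Let $\av{\cdot}$ denote the mean in $\xi$, and set
\[
D=\la\partial_s-\Theta_s\partial_\xi,\qquad[G,G']=G_sG'_\xi-G_\xi G'_s .
\]
In $D$ and in the bracket, $\partial_s$ is taken at fixed $\xi$. We will use the identities
\begin{align}\label{e:Rules}
\av{G\,DG'+G'DG}=\la\partial_s\av{GG'},\qquad\av{[G,G']}=-\partial_s\av{G_\xi G'} .
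\end{align}
The vorticity of $u^w$ is $\omega^w=\zeta+W$, where $\zeta=(2s\Om)_s$ and
\begin{align}\label{e:W}
W=D(2sD\Psi)+\frac{\Psi_{\xi\xi}}{2s}.
\end{align}
Since $\Theta_t=\Om$, the terms of order $\la^{-1}$ in the vorticity equation cancel. The terms containing $\Theta_s$ cancel in the self-interaction of the wave. What remains is
\begin{align}\label{e:g}
g:=\partial_t\omega^w+u^w\cdot\nabla\omega^w=\zeta_t+W_t+\la\bigl([\Psi,W]-\zeta_s\Psi_\xi\bigr).
\end{align}
By \eqref{e:Rules}, $\av{\Psi_\xi W}=\la\sigma_s$, where
\[
\sigma:=\av{2s\,\Psi_\xi D\Psi}.
\]
Hence $\av g=\partial_s(2s\Om_t-\la^2\sigma_s)$, and $g$ vanishes if
\begin{align}
2s\,\Om_t&=\la^2\sigma_s,\label{e:Mean}\\
W_t&=\la\bigl(\zeta_s\Psi_\xi-[\Psi,W]+\av{[\Psi,W]}\bigr).\label{e:Osc}
\end{align}

We solve \eqref{e:W}, \eqref{e:Mean}, \eqref{e:Osc} as formal power series in $\la$, writing $\Om=\sum\la^j\Om_j$ and so on. The point is that the coefficients have bounds that are uniform in time. Set
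\[
\varrho=(1+t^2\Om_0^2)^{1/2},\qquad\kappa=\frac{1+(2s\,t\,\Om_0')^2}{2s}.
\]
For functions of $(t,s,\xi)$, we let $G\prec m$ mean
\[
|\partial_t^i\partial_s^j\partial_\xi^lG|\le C_{ijl}\,\Om_0^is^{-j}m\quad\text{for all }i,j,l\ge0 .
\]
Weights multiply under products. Since $s|\Om_0'|$ is comparable to $\Om_0$, we have $\kappa^{-1}\prec s\varrho^{-2}$.

\begin{lemma}\label{L:Series}
Let $w(s,\xi)\prec\Om_0$ have mean zero and vanish for $s\notin I$. There is a formal solution with $\Om|_{t=-\infty}=\Om_0$ and $W|_{t=0}=w_{\xi\xi}$. It has $\Om_1=0$, $W_0=w_{\xi\xi}$, $\Psi_0=w/\kappa$, and for all $j$,
\begin{align}\label{e:Classes}
\Om_j\prec\Om_0,\quad\partial_t\Om_j\prec\Om_0^2\varrho^{-3},\quad\Theta_j\prec\varrho,\quad W_j\prec\Om_0,\quad\Psi_j\prec s\Om_0\varrho^{-2}.
\end{align}
All coefficients other than $\Om_0$ and $\Theta_0=t\Om_0$ vanish for $s\notin I$.
\end{lemma}

\begin{proof}
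At order zero, \eqref{e:W} reads $W_0=\kappa\,\partial_\xi^2\Psi_0$, and the claims are clear. Suppose they hold below order $j$. Each coefficient of $D$ whose $\Theta_i$ obeys \eqref{e:Classes} multiplies weights by $\varrho/s$.

The $j$th coefficient of $\la^2\sigma_s/s$ involves only lower orders and is $\prec\Om_0^2\varrho^{-3}$. The $j$th coefficient of the right side of \eqref{e:Osc} involves only lower orders and is $\prec\Om_0^2\varrho^{-2}$. Since $\int_\R\Om_0\varrho^{-2}dt=\pi$, integration in time gives $\Om_j\prec\Om_0$ and $W_j\prec\Om_0$. A further integration gives $\Theta_j\prec\varrho$.

Finally, the $j$th coefficient of \eqref{e:W} reads $\kappa\,\partial_\xi^2\Psi_j=W_j-R_j$. Here $R_j$ involves only $\Psi_i$ with $i<j$ and $\Theta_i$ with $i\le j$. It has mean zero and satisfies $R_j\prec\Om_0$. This determines $\Psi_j\prec s\Om_0\varrho^{-2}$. Every step is local in $s$, which gives the claim about supports.
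\end{proof}

In particular, the limits $\Om_j(+\infty,s)$ exist. We compute the first nontrivial one from the energy balance of the wave.

\begin{lemma}\label{L:Flux}
We have $\Om_2(+\infty)=0$ and
\begin{align}\label{e:Flux}
2s\,\Om_3(+\infty)=\partial_s\Bigl(\frac{\partial_sF_w}{\Om_0'}\Bigr),\qquad F_w:=\frac{\pi s}{2\Om_0'}\av{w_\xi^3}.
\end{align}
Moreover, $\mathcal M(\Om_0,\Om(+\infty))=\mathcal E(\Om_0,\Om(+\infty))=0$ as formal series.
\end{lemma}

\begin{proof}
Let $E=\av{s(D\Psi)^2+\Psi_\xi^2/(4s)}$. Differentiate \eqref{e:W} in time, using $\partial_tD=D\partial_t-\Om_s\partial_\xi$ for the outer $D$:
\[
W_t=D\bigl(2s\,\partial_t(D\Psi)\bigr)-2s\,\Om_s(D\Psi)_\xi+\frac{\Psi_{t\xi\xi}}{2s}.
\]
Multiply by $\Psi$ and use \eqref{e:Rules} to get
\[
\av{\Psi W_t}=-E_t+\Om_s\sigma+\la\partial_s\av{2s\Psi\,\partial_t(D\Psi)} .
\]
On the other hand, \eqref{e:Osc} and \eqref{e:Rules} give
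\[
\av{\Psi W_t}=-\la\av{[\Psi^2/2,W]}=\la\partial_s\av{\Psi\Psi_\xi W}.
\]
Therefore
\begin{align}\label{e:Balance}
\Om_s\sigma=E_t+\la Q_s,\qquad Q:=\av{\Psi\Psi_\xi W}-\av{2s\Psi\,\partial_t(D\Psi)} .
\end{align}
By \eqref{e:Classes}, the coefficients of $E$ tend to zero as $t\to\pm\infty$, and those of $\sigma$ and $Q$ are integrable in time, together with their $s$-derivatives. Since $\Om_1=0$, the first two orders of \eqref{e:Balance} give
\[
\int_\R\sigma_0\,dt=0,\qquad\Om_0'\int_\R\sigma_1\,dt=\partial_s\int_\R Q_0\,dt .
\]
The second term in $Q_0$ is a multiple of $\av{ww_\xi}=0$. The first is
\[
\kappa^{-2}\av{ww_\xi w_{\xi\xi}}=-\tfrac12\kappa^{-2}\av{w_\xi^3}.
\]
Since $\int_\R\kappa^{-2}dt=\pi s/|\Om_0'|$ and $\Om_0'<0$, we find $\int_\R Q_0\,dt=F_w$. Integrating \eqref{e:Mean} in time proves the first two claims.

The coefficients of $\sigma$ and $Q$ have compact support in $s$. Hence \eqref{e:Mean} and \eqref{e:Balance} imply
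\[
\partial_t\mathcal M(\Om_0,\Om)=0,\qquad
\partial_t\mathcal E(\Om_0,\Om)=-\la^2\int\Om_s\sigma\,ds=-\la^2\partial_t\int E\,ds .
\]
Integration over $t\in\R$ proves the last claim.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:Wave}}]
Let $\chi_J\prec1$ take values in $[0,1]$, equal $1$ on $J$, and vanish outside $I$. Define the mean-zero function $w$ by
\[
w_\xi=\Om_0\Bigl(\frac\eta2\chi_J\cos\xi+b\cos2\xi\Bigr),\qquad b=\frac{32\,\Om_0'F}{3\pi\eta^2s\,\Om_0^3}\prec\epsilon .
\]
Then $\av{w_\xi^3}=\frac{3}{16}\eta^2\Om_0^3b$, so $F_w=F$.

Fix $N\ge3$ with $c_0(N+1)\ge M+2$. From now on, $\Om$ and $\Psi$ denote the series of Lemma \ref{L:Series} truncated after order $N$. We define $\Theta$, $u^w$, and $W$ exactly by \eqref{e:Ansatz} and \eqref{e:W}. Since $1/\la$ is an integer, $u^w$ is a smooth field on $\R^2$, invariant under rotation by $2\pi\la$. It equals $\Om_0x^\perp$ for $s\notin I$.

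Let $\Om_+=\Om(+\infty)$ and $\Om_-=\Om_0$. Lemma \ref{L:Flux} gives \eqref{e:Net} and \eqref{e:Conserve}, the energy error being $O(\la^{N+1}S^2)$. The residual \eqref{e:g} is a polynomial in $\la$ whose coefficients are $\prec\Om_0^2$, and those of order at most $N$ vanish. Thus, for all $t\in\R$,
\[
|g|\le C\la^{N+1}\le C\tau^{-2}.
\]
Also, for $s\in I$ and large $k$,
\[
C\Om_0\ge\omega^w\ge\bigl(\eta-\tfrac\eta2-2|b|-C\la\bigr)\Om_0\ge0 .
\]
The vorticities $\zeta_\pm$ of $\Om_\pm x^\perp$ also lie between $0$ and $C\Om_0$ there.

It remains to switch the wave on and off. For $\pm t\ge0$, put $v=u^w-\Om_\pm x^\perp$. By \eqref{e:Classes}, $\Om-\Om_\pm\prec\la^2\Om_0\varrho^{-2}$ on these half-lines. We have
\[
v\cdot\nabla\curl v=\frac{\Om-\Om_\pm}{\la}W_\xi+\la\bigl([\Psi,W]-(\zeta-\zeta_\pm)_s\Psi_\xi\bigr).
\]
Using \eqref{e:Classes} and $\Om_0/\varrho\le1/|t|$, we obtain
\begin{align}\label{e:Tail}
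|v|\le C\frac{|x|}{|t|},\qquad|\curl v|\le C\Om_0,\qquad|v\cdot\nabla\curl v|\le\frac{C}{t^2},
\end{align}
and $v=0$ for $s\notin I$.

Let $\chi(t)=\chi_0(t/\tau)$, where $\chi_0\in C_c^\infty(-2,2)$ takes values in $[0,1]$ and equals $1$ on $[-1,1]$. Define
\[
u=\Om_\pm x^\perp+\chi v\qquad\text{for }0\le\pm t\le2\tau .
\]
This field is smooth, and its vorticity is a convex combination of $\omega^w$ and $\zeta_\pm$. Its force is
\[
f=\chi_tv+K*\bigl(\chi g+(\chi^2-\chi)\,v\cdot\nabla\curl v\bigr).
\]
Both $\chi_t$ and $\chi^2-\chi$ vanish for $|t|\le\tau$. So \eqref{e:Slow} follows from \eqref{e:Tail}, the bound on $g$, and Lemma \ref{L:Symmetric}.
\end{proof}

\section{Steering between circular flows}\label{S:Steer}

\noindent
The operator $F\mapsto\partial_s(F_s/\Om_0')$ in \eqref{e:Net} can be inverted among compactly supported functions under two conditions. These are the linearized conservation laws of angular momentum and energy. A finite number of waves will therefore take us almost exactly to any nearby flow with the same invariants.

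\begin{prop}\label{P:Steer}
Fix $\delta>0$. Let $\Om^\circ$ and $\Om^*$ be strict profiles with
\[
\Om^*-\Om^\circ\prec S^{-\delta}\Om^*,\qquad\mathcal M(\Om^\circ,\Om^*)=\mathcal E(\Om^\circ,\Om^*)=0 .
\]
Assume that they agree outside $[\underline s,CS]$, where $\underline s=\underline s_k\to\infty$. Then there is a slow transition from $\Om^\circ$ to $\Om^*$, supported in $[\underline s/C',C'S]$, of duration $L\tau$. Here $L$ depends only on $\delta$, and $C'$ does not depend on $k$.
\end{prop}

\begin{proof}
Let $\mu_j=S^{-\delta(6/5)^j}$. Fix $n$, depending only on $\delta$, with $\mu_n\le S^{-1}$, and let $M=2\delta(6/5)^n$. We construct $\Om^{(0)}=\Om^\circ,\Om^{(1)},\dots,\Om^{(n)}$, joined by slow transitions of duration $4\tau$, such that $\Om^*-\Om^{(j)}$ is supported in $[2^{-j}\underline s,4^jCS]$ and
\begin{align}\label{e:Induct}
\Om^*-\Om^{(j)}\prec\mu_j\Om^*,\qquad\mathcal M(\Om^{(j)},\Om^*)=0,\qquad|\mathcal E(\Om^{(j)},\Om^*)|\le C\mu_n^2 .
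\end{align}
Since $\Om^*$ is strict, the first bound makes $\Om^{(j)}$ a profile.

Suppose $\Om=\Om^{(j)}$ has been constructed, with $j<n$. Write $\mu=\mu_j$ and $d=\Om^*-\Om$, and let $[s_1,s_2]$ be the interval just named. Set
\[
G(s)=\int_0^s\Om'(z)\int_0^z2y\,d(y)\,dy\,dz,\qquad\text{so that}\qquad\partial_s(G_s/\Om')=2s\,d .
\]
The inner integral is supported in $[s_1,s_2]$, since $\mathcal M(\Om,\Om^*)=0$. Because $s^{1-\eta/2}\Om$ is nondecreasing, the inner integral is $\prec\mu z^2\Om(z)$, and $G\prec\mu s^2\Om^2$.

The function $G$ vanishes for $s\le s_1$. For $s\ge s_2$ it is constant, and integration by parts gives its value:
\[
-\int2s\,\Om\,d\;ds=\int s\,d^2\,ds-\mathcal E(\Om,\Om^*)=O\bigl(\mu^2s_2^2\,\Om(s_2)^2\bigr).
\]
Here we used $s_2\Om(s_2)\ge1$. Let $\tilde G$ be $G$ multiplied by a cutoff $\prec1$ that equals $1$ for $s\le s_2$ and $0$ for $s\ge2s_2$. Then
\begin{align}\label{e:Invert}
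2s\,d-\partial_s(\tilde G_s/\Om')\prec\mu^2s\Om .
\end{align}

Let $1/\la$ be the integer part of $\mu^{-3/10}$, and let $F=\la^{-3}\tilde G$. Then $F\prec\mu^{1/10}s^2\Om^2$. We apply Proposition \ref{P:Wave} with $J=[s_1,2s_2]$ and $c_0=\delta/4$, and set $\Om^{(j+1)}=\Om_+$. By \eqref{e:Net} and \eqref{e:Invert},
\[
\Om^*-\Om^{(j+1)}\prec(\mu^2+\la^4)\Om^*,\qquad\mu^2+\la^4\le C\mu_{j+1}.
\]
The rest of \eqref{e:Induct} follows from \eqref{e:Conserve}. This completes the induction.

Finally, let $d=\Om^*-\Om^{(n)}\prec S^{-1}\Om^*$. Pass from $\Om^{(n)}$ to $\Om^*$ in time $\tau$ through the circular flows $(\Om^{(n)}+\chi_1(t/\tau)d)x^\perp$, where $\chi_1$ is a smooth step from $0$ to $1$. The force is $\tau^{-1}\chi_1'\,d\,x^\perp$, which satisfies \eqref{e:Slow} because $\tau\le S$.

The total duration is $(4n+1)\tau$. All the profiles involved are comparable to $\Om^*$, so the concatenation is slow.
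\end{proof}

\section{Sharpness}\label{S:Lower}

\noindent
Let
\[
\beta=\frac{1-\alpha}{2}\in\Bigl(\frac14,\frac12\Bigr],\qquad\gamma=\frac{1-\eta-\beta}{1-2\eta}\in(0,1).
\]
The flow $s^{-\beta}x^\perp$ has speed proportional to $|x|^\alpha$. We will move along a family of circular flows that agree with it far out, and that have an ever larger and faster core $s^{-\eta}x^\perp$. The construction of the family is a calculation, given in Appendix \ref{S:Family}.

\begin{lemma}\label{L:Family}
There are $Y_0$, $X$, and functions $\Om^Y$, defined for $Y\ge Y_0$ and smooth in $Y$, such that, with constants independent of $Y$:
\begin{enumerate}
\item $\Om^Y$ is a strict profile, and $\partial_Y\Om^Y\prec\Om^Y$;
\item $\Om^Y$ does not depend on $Y$ for $s\le e$, equals $s^{-\eta}$ for $e\le s\le e^{\gamma Y-1}$, and equals $s^{-\beta}$ for $s\ge2Xe^Y$;
\item $\mathcal M(\Om^Y,\Om^{Y'})=\mathcal E(\Om^Y,\Om^{Y'})=0$ for all $Y,Y'\ge Y_0$.
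\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Lower}}]
Let $\delta=\gamma\eta/2$, and define
\[
Y_{k+1}=Y_k+e^{-\delta Y_k},\qquad S_k=e^{Y_k},\qquad\tau_k=S_k^{\beta+2\delta}\le S_k .
\]
Then $S_{k+1}^\delta-S_k^\delta\to\delta$, so $S_k^\delta$ is comparable to $k$ for large $k$.

By Lemma \ref{L:Family}, Proposition \ref{P:Steer} applies to $\Om^\circ=\Om^{Y_k}$ and $\Om^*=\Om^{Y_{k+1}}$, with $\underline s=S_k^\gamma/e$, for all $k$ from some $k_0$ on. Concatenate these transitions, starting at time $0$ from $u^0=\Om^{Y_{k_0}}x^\perp\in S_h$. By Lemma \ref{L:IsSolution}, the result is a smooth solution in $S_h$ on $[0,\infty)$, and it has property (1).

During the $k$th transition, for large $k$, the time $t$ is comparable to
\[
\sum_{k_0\le j\le k}\tau_j\asymp S_k^{\beta+3\delta}.
\]
At such times \eqref{e:Slow} gives
\[
\norm{f/h}_{L^\infty}\le C\tau_k^{-2}S_k^{\beta}=CS_k^{-\beta-4\delta},\qquad
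\norm{\curl f}_{L^\infty}\le C\tau_k^{-2}+C\tau_k^{-1}S_k^{-\gamma\eta}\le CS_k^{-\beta-4\delta}.
\]
This is property (2), with $c=\delta/(\beta+3\delta)$.

Throughout the $k$th transition, $u=s^{-\eta}x^\perp$ for $e\le s\le S_k^\gamma/C$. On the outer circle of this region, $|x|\le CS_k^{\gamma/2}$. Since $\gamma<1$ and $t^{1/(2\beta)}\ge S_k^{1/2}/C$, this circle lies in the ball $|x|\le t^{1/(1-\alpha)}$ for large $k$. The speed on it is at least
\[
C^{-1}S_k^{\gamma(1/2-\eta)}\ge C^{-1}t^{p(\eta)},\qquad p(\eta)=\frac{\gamma(1/2-\eta)}{\beta+3\delta}.
\]
As $\eta\to0$, we have $\gamma\to1-\beta$ and $\delta\to0$. Hence $p(\eta)\to(1-\beta)/(2\beta)=p_\alpha$. Choosing $\eta$ with $p(\eta)>p$ gives property (3).
\end{proof}

\begin{remark}
The force is essential in this example, because $u^0$ is stationary. Each wave has vorticity comparable to that of the circular flow at the same radius, and this vorticity is supplied by $\curl f$. It is integrable in time because the waves are placed ever farther out, where the vorticity is small. To remove the force by this method, one would have to put all the waves into the initial data and control their interactions and instabilities. We have not done this.
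\end{remark}

\appendix

\section{A family of circular flows}\label{S:Family}

\begin{proof}[Proof of Lemma \ref{L:Family}]
Let $P$ be a smooth convex function with $P(y)=0$ for $y\le-1$ and $P(y)=y$ for $y\ge1$. Then $0\le P'\le1$ and $P(y)\ge y$. Write $y=\log s$ and $S=e^Y$. For $\gamma Y\ge2$, define $\tilde\Om^Y$ by
\[
\log\tilde\Om^Y=-\eta P(y)-(1-2\eta)P(y-\gamma Y)+(1-\eta-\beta)P(y-Y).
\]
This function equals $1$ near $s=0$, and it equals $s^{-\eta}$ for $1\le y\le\gamma Y-1$. By the choice of $\gamma$, it equals $s^{-\beta}$ for $y\ge Y+1$.

For $y\ge1$,
\[
-s\,\partial_s\log\tilde\Om^Y=\eta+(1-2\eta)P'(y-\gamma Y)-(1-\eta-\beta)P'(y-Y).
\]
This lies in $[\eta,1-\eta]$, because $P'(y-Y)\le P'(y-\gamma Y)$ and $\eta<\beta<1-\eta$. For $y\le1$ the left side lies in $[0,\eta]$ and $\tilde\Om^Y\le1$, so $0\le\zeta\le2$ there. All derivatives of $\log\tilde\Om^Y$ in $(y,Y)$ of positive order are bounded. Thus $\tilde\Om^Y$ has properties (1) and (2).

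We now adjust it to obtain (3). From $P(y)\ge y$ we get
\[
\tilde\Om^Y\le CS^{-\beta}(s/S)^{\eta-1}\qquad\text{for }0<s\le eS .
\]
Together with $|\partial_Y\tilde\Om^Y|\le C\tilde\Om^Y$, this shows that
\[
m_1(Y)=S^{\beta-2}\mathcal M(s^{-\beta},\tilde\Om^Y),\qquad m_2(Y)=S^{2\beta-2}\mathcal E(s^{-\beta},\tilde\Om^Y)
\]
are bounded and have bounded derivatives. For $X\ge e$, let
\[
\Om^Y=\tilde\Om^Y+s^{-\beta}B\Bigl(\frac{s}{XS}\Bigr),\qquad B=c_1B_1+c_2B_2,
\]
with fixed $B_1,B_2\in C_c^\infty(1,2)$. The conditions $\mathcal M(s^{-\beta},\Om^Y)=\mathcal E(s^{-\beta},\Om^Y)=0$, which imply (3), become
\[
\int z^{1-\beta}B\,dz=-X^{\beta-2}m_1(Y),\qquad\int z^{1-2\beta}(2B+B^2)\,dz=-X^{2\beta-2}m_2(Y).
\]
The functions $z^{1-\beta}$ and $z^{1-2\beta}$ are linearly independent. So we can choose $B_1,B_2$ to make the derivative of the left sides with respect to $(c_1,c_2)$ invertible at $(0,0)$.

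For large fixed $X$, the inverse function theorem gives a solution $(c_1,c_2)$ that is smooth in $Y$, uniformly small, and has bounded $Y$-derivative. On the support of the correction, $\tilde\Om^Y=s^{-\beta}$ with $\eta<\beta<1-\eta$. A small correction therefore preserves (1) and (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLN} D. M. Ambrose, J. P. Kelliher, M. C. Lopes Filho, and H. J. Nussenzveig Lopes. Serfati solutions to the 2D Euler equations on exterior domains. \emph{J. Differential Equations} 259 (2015), 4509--4560.

\bibitem{BM} J. Bedrossian and N. Masmoudi. Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 122 (2015), 195--300.

\bibitem{CZ} V. Chepyzhov and S. Zelik. Infinite energy solutions for dissipative Euler equations in $\R^2$. \emph{J. Math. Fluid Mech.} 17 (2015), 513--532.

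\bibitem{CoK} D. Cobb and H. Koch. Unbounded Yudovich solutions of the Euler equations. arXiv:2410.05054.

\bibitem{CK} E. Cozzi and J. P. Kelliher. Well-posedness of the 2D Euler equations when velocity grows at infinity. arXiv:1709.07422.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr. Dissipative continuous Euler flows. \emph{Invent. Math.} 193 (2013), 377--407.

\bibitem{D} J.-M. Delort. Existence de nappes de tourbillon en dimension deux. \emph{J. Amer. Math. Soc.} 4 (1991), 553--586.

\bibitem{EJ} T. M. Elgindi and I.-J. Jeong. Symmetries and critical phenomena in fluids. \emph{Comm. Pure Appl. Math.} 73 (2020), 257--316.

\bibitem{G} Th. Gallay. Infinite energy solutions of the two-dimensional Navier--Stokes equations. arXiv:1411.5156.

\bibitem{ISG} D. Iftimie, T. C. Sideris, and P. Gamblin. On the evolution of compactly supported planar vorticity. \emph{Comm. Partial Differential Equations} 24 (1999), 1709--1730.

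\bibitem{I} P. Isett. Nonuniqueness and existence of continuous, globally dissipative Euler flows. \emph{Arch. Ration. Mech. Anal.} 244 (2022), 1223--1309.

\bibitem{K} J. P. Kelliher. A characterization at infinity of bounded vorticity, bounded velocity solutions to the 2D Euler equations. arXiv:1404.3404.

\bibitem{M} C. Marchioro. Bounds on the growth of the support of a vortex patch. \emph{Comm. Math. Phys.} 164 (1994), 507--524.

\bibitem{O} W. M'F. Orr. The stability or instability of the steady motions of a perfect liquid and of a viscous liquid. Part I. \emph{Proc. Roy. Irish Acad. Sect. A} 27 (1907), 9--68.

\bibitem{Sc} S. Schochet. The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation. \emph{Comm. Partial Differential Equations} 20 (1995), 1077--1104.

\bibitem{Se} Ph. Serfati. Solutions $C^\infty$ en temps, $n$-log Lipschitz born\'ees en espace et \'equation d'Euler. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 320 (1995), 555--558.

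\bibitem{Sh} A. Shnirelman. On the $L^2$-instability and $L^2$-controllability of steady flows of an ideal incompressible fluid. \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (1999), Exp. No. 13. arXiv:math/0003233.

\bibitem{Z} S. Zelik. Infinite energy solutions for damped Navier--Stokes equations in $\R^2$. \emph{J. Math. Fluid Mech.} 15 (2013), 717--745.

\end{thebibliography}

\end{document}
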